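# Asymmetric removal lemmas: unconditional limitations and asymptotically optimal exponents

Claude

*Autonomous unpublished manuscript*

## Abstract

Gishboliner, Shapira and Wigderson showed, assuming Ruzsa's genus conjecture, that some triangle-free tripartite graph is not $K_3$-abundant. They asked for an unconditional proof. We give one, with an explicit example on 57 vertices and a Behrend-type bound. We also construct tripartite graphs of arbitrarily large girth that are not $F$-abundant for any graph $F$.

In the positive direction, we show that a graph that is $\varepsilon$-far from $C_{2k+1}$-free has $C_{2\ell+1}$-density at least $\varepsilon^{2\ell+1+o(1)}$, where $k$ is fixed and $\ell\to\infty$. This is optimal up to the $o(1)$. For $k=1$ our exponent is $2\ell+1+1/(\ell-1)$. The best previous exponents were $3\ell$ for $k=1$ and $4\ell+2$ in general.

## 1. Introduction

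Throughout, $F$ is a graph with at least one edge, and $\hom(H,G)$ is the number of homomorphisms from $H$ to $G$. An $n$-vertex graph is *$\varepsilon$-far from $F$-free* if at least $\varepsilon n^2$ edges must be deleted to destroy all copies of $F$.

A graph $H$ is *$F$-abundant* if there are $c,C>0$ such that, for every $\varepsilon>0$, every sufficiently large $n$-vertex graph that is $\varepsilon$-far from $F$-free contains at least $c\varepsilon^Cn^{v(H)}$ copies of $H$.

### 1.1 Previous results

Gishboliner, Shapira and Wigderson [GSW] proved two main theorems.

**Non-abundance.** A $K_3$-abundant graph must be tripartite and triangle-free. By [GSW, Theorem 1.6], the converse fails provided Ruzsa's genus conjecture holds. That conjecture says that every linear equation of genus one has a subset of $[N]$ of size $N^{1-o(1)}$ with no nontrivial solution.

The authors of [GSW] asked for an unconditional proof, and discussed deriving a convex equation from the cycles of $H$. Girão, Hurley, Illingworth and Michel [GHIM] showed that this route cannot work, and gave a small example that is again conditional. Sun, Wang, Yang and Zeng [SWYZ] later proved a compactness theorem for abundance. To our knowledge, it has remained open whether every triangle-free tripartite graph is $K_3$-abundant.

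**Odd cycles.** By [GSW, Theorem 1.3], if $1\le k<\ell$ and $G$ is $\varepsilon$-far from $C_{2k+1}$-free, then $G$ contains $\Omega(\varepsilon^{4\ell+2})n^{2\ell+1}$ copies of $C_{2\ell+1}$. Random graphs show that the exponent must be at least $2\ell+1$.

For $k=1$, Mubayi and Solymosi [MS] lowered the exponent to $3\ell$. The case $\ell=2$ was obtained independently in [GHIM]. For pentagons in linear triple systems, Zhang, Guo, Liu, Hu, Ma and Hong [Z+] recently gained an unbounded factor without changing the exponent. Their construction shows that the exponent for $(k,\ell)=(1,2)$ is at least $28/5$.

### 1.2 New results

We improve both theorems. Call $H$ **$F$-scarce** if there is $c>0$ such that, for all sufficiently small $\varepsilon$ and all $n\ge n_0(\varepsilon)$, some $n$-vertex graph $G$ is $\varepsilon$-far from $F$-free and satisfies
$$\hom(H,G)\le \varepsilon^{c\log(1/\varepsilon)}\,n^{v(H)}.$$
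An $F$-scarce graph is not $F$-abundant. The bound has the same form as the Ruzsa–Szemerédi bound [RS] for $H=F=K_3$.

Let $\vartheta(\overline H)$ be the Lovász number of the complement of $H$.

**Theorem A.** *Every graph $H$ with $\vartheta(\overline H)\ge3$ is $K_3$-scarce. In particular, the Perkel graph, a triangle-free tripartite graph on 57 vertices, is not $K_3$-abundant.*

The next theorem handles large girth and all graphs $F$ at once. Write $J$ for an all-ones matrix and $\|\cdot\|$ for the operator norm of a matrix. Call $H$ **$(r,\eta)$-pseudorandom** if its vertices can be partitioned into sets $V_1,\dots,V_r$ of a common size $N\ge1$ such that, with indices modulo $r$:

- every edge joins $V_i$ to $V_{i+1}$ for some $i$;
- for some $\kappa>0$, the biadjacency matrices $A_i$ of the pairs $(V_i,V_{i+1})$ all satisfy $\|A_i-\kappa J\|\le\eta\kappa N$.

**Theorem B.** *For every odd $r\ge3$ there is $\eta>0$ such that the following holds for every $(r,\eta)$-pseudorandom graph $H$ and every $F$. If $F$ has an odd cycle of length less than $r$, then $H$ is $F$-abundant. Otherwise $H$ is $F$-scarce. Moreover, there are $(r,\eta)$-pseudorandom graphs of arbitrarily large girth.*

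**Corollary.** *Let $g\ge3$.*

1. *There is a tripartite graph of girth greater than $g$ that is $F$-scarce for every $F$.*
2. *For every non-bipartite $F$, some graph of girth greater than $g$ is homomorphic to $F$ and is $F$-scarce.*
3. *For every $t\ge3$, some $t$-chromatic graph of girth greater than $g$ is $K_t$-scarce.*

Part 3 with $g=t$ confirms, without Ruzsa's conjecture, a prediction made in [GSW, §1.5] under that conjecture.

For odd cycles, define
$$\xi(1,\ell)=\frac1{\ell-1},\qquad \xi(k,\ell)=\min\Big\{2k-1,\ \frac{4}{(\ell/k)^{1/k}-1}\Big\}\quad(k\ge2).$$

**Theorem C.** *Let $1\le k<\ell$ and $\gamma=2\ell+1+\xi(k,\ell)$. If an $n$-vertex graph $G$ with $pn^2/2>0$ edges is an edge-disjoint union of $(2k+1)$-cycles, then*
$$\hom(C_{2\ell+1},G)\ge p^{\gamma}n^{2\ell+1}.$$
*Consequently, every graph on $n\ge\varepsilon^{-\gamma}$ vertices that is $\varepsilon$-far from $C_{2k+1}$-free contains at least $\varepsilon^\gamma n^{2\ell+1}$ copies of $C_{2\ell+1}$.*

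This lowers the exponents of [GSW] and [MS] for every pair $(k,\ell)$ except $(1,2)$, where it recovers the exponent $6$. For fixed $k$ we have $\xi(k,\ell)\to0$ as $\ell\to\infty$, so the exponent is optimal up to an additive $o(1)$.

In Section 6 we show that $\xi$ can never be replaced by $0$. We also show that $\xi(1,\ell)$ is exactly optimal if a standard conjecture on hypergraphs of large girth holds. That is the only conditional result in the paper.

### 1.3 Methods

For Theorems A and B we use the Ruzsa–Szemerédi construction over Behrend's sphere [B], but we do not pass to a linear equation. A copy of $H$ in that construction is a Euclidean framework with prescribed edge lengths. We force the framework to be degenerate by means of a positive semidefinite stress matrix.

Such matrices are a standard tool in rigidity theory, going back to Connelly [C]. See [DJS] for triangle-free graphs that are universally rigid on the line. We treat different colourings of $H$ simultaneously by taking a product, as in [SWYZ].

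Theorem C uses conditioning on a root vertex, as in [GSW] and [MS], together with the entropy method of gluing conditionally independent copies [KR, S]. The saving comes from a potential that measures how much the end of a walk reveals about its root.

## 2. A criterion for scarcity

Let $q:V(H)\to\mathbb R$. A **stress** for $(H,q)$ is a nonzero positive semidefinite real matrix $\Omega$, indexed by $V(H)$, such that
$$\Omega_{uv}=0\ \text{ for distinct non-adjacent }u,v,\qquad \Omega\mathbf 1=0,\qquad \Omega q=0.$$
Since the rows of $\Omega$ sum to zero, any vectors $y_v\in\mathbb R^D$ satisfy
$$\sum_{u,v}\Omega_{uv}\langle y_u,y_v\rangle=-\sum_{uv\in E(H)}\Omega_{uv}|y_u-y_v|^2.\tag{1}$$

**Lemma 1.** *Suppose that for every homomorphism $\sigma:H\to F$ there is an injection $p:V(F)\to\mathbb Q$ such that $(H,p\circ\sigma)$ has a stress. Then $H$ is $F$-scarce.*

*Proof.* Choose injections $p_1,\dots,p_T$, with $T\ge1$, that include a suitable one for every $\sigma$. Scaling and translating an injection does not affect stresses. So we may assume that all $p_t$ take values in $\{0,\dots,P-1\}$ for some integer $P$.

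**The construction.** Let $D\ge1$ and $M=2^D$. Squared lengths of vectors in $[M]^D$ take at most $DM^2\le8^D$ values. Hence there is a set $S\subseteq[M]^D$ with $|S|\ge8^{-D}M^D$ whose elements all have the same squared length $\rho$. Put $Q=[PM]^D$.

Let $\Gamma$ have vertex set $V(F)\times Q^T$, of size $n_0=v(F)(PM)^{DT}$. For every $x_1,\dots,x_T\in[M]^D$ and $s_1,\dots,s_T\in S$, place a copy of $F$ on the vertices
$$\big(a,\ x_1+p_1(a)s_1,\ \dots,\ x_T+p_T(a)s_T\big),\qquad a\in V(F).$$
These are all the edges of $\Gamma$. Since the $p_t$ are injective, any one edge of a placed copy determines all the $x_t$ and $s_t$. The placed copies are therefore edge-disjoint, and their number is
$$(M^D|S|)^T\ge v(F)^{-2}(8P^2)^{-DT}n_0^2.\tag{2}$$

**Counting homomorphisms.** Consider a homomorphism $H\to\Gamma$. Its first coordinate is a homomorphism $\sigma:H\to F$. Fix an index $t$ and a stress $\Omega$ for $q=p_t\circ\sigma$, both depending only on $\sigma$. Let $y_v\in Q$ be the $t$-th $Q$-coordinate of the image of $v$.

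For every edge $uv$ we have $y_u-y_v\in(q(u)-q(v))S$, so $|y_u-y_v|^2=\rho\,(q(u)-q(v))^2$. Applying (1) to $y$ and to $q$ gives
$$\sum_{u,v}\Omega_{uv}\langle y_u,y_v\rangle=\rho\,q^{\mathsf T}\Omega q=0.$$
The left side is a sum of $D$ nonnegative terms $z^{\mathsf T}\Omega z$, one for each coordinate. Each term vanishes, so each such $z$ lies in $\ker\Omega$. Thus $\sum_v\Omega_{uv}y_v=0$ for every $u$.

As $\Omega\ne0$, one fixed $y_v$ is determined by the others. So at most a $1/|Q|$ fraction of the maps with first coordinate $\sigma$ are homomorphisms. Therefore
$$\hom(H,\Gamma)\le 2^{-D^2}n_0^{v(H)}.$$

**Blowing up.** For $n\ge n_0$, let $G$ be an $n$-vertex blow-up of $\Gamma$ whose class sizes lie between $n/(2n_0)$ and $2n/n_0$. Then $\hom(H,G)\le2^{v(H)-D^2}n^{v(H)}$.

In the blow-up of one placed copy of $F$, a uniformly random transversal copy contains any given edge with probability at most $(2n_0/n)^2$. Destroying all these copies therefore requires at least $(n/(2n_0))^2$ deletions. By (2), $G$ is $\varepsilon_D$-far from $F$-free, where
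$$\varepsilon_D=(2v(F))^{-2}(8P^2)^{-DT}.$$
Given a small $\varepsilon$, take the largest $D$ with $\varepsilon_D\ge\varepsilon$. Then $D=\Theta(\log(1/\varepsilon))$, and the lemma follows. ∎

## 3. Proof of Theorem A

We use the following formula [L, Theorem 4]: $\vartheta(\overline H)$ is the maximum of $\mathbf 1^{\mathsf T}B\mathbf 1$ over positive semidefinite matrices $B$ with $\operatorname{tr}B=1$ and $B_{uv}=0$ for all distinct $u,v$ that are non-adjacent in $H$.

### 3.1 The general statement

Take such a $B$ with $\mathbf 1^{\mathsf T}B\mathbf 1\ge3$. Let $\sigma:V(H)\to\{1,2,3\}$ be a proper colouring, and let $e_1,e_2,e_3$ be the indicator vectors of its classes. The classes are independent sets, so $\sum_ie_i^{\mathsf T}Be_i=\operatorname{tr}B=1$. Hence
$$\sum_{i<j}(e_i-e_j)^{\mathsf T}B(e_i-e_j)=3-\mathbf 1^{\mathsf T}B\mathbf 1\le0.$$
Since $B$ is positive semidefinite, it follows that $Be_1=Be_2=Be_3$.

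Let $\Lambda$ be the diagonal matrix with entries $1,-2,1$ on the classes $1,2,3$ respectively, and put $\Omega=\Lambda B\Lambda$. This matrix is nonzero, is positive semidefinite and has the required zeros. Viewing $\sigma$ as a real vector, both
$$\Lambda\mathbf 1=e_1-2e_2+e_3\qquad\text{and}\qquad\Lambda\sigma=e_1-4e_2+3e_3$$
lie in $\ker B$. So $\Omega$ is a stress for $(H,\sigma)$, and Lemma 1 applies.

### 3.2 The Perkel graph

The properties we need are classical, but we verify them for completeness. In $\mathbb Z_{19}$ let
$$S_0=\{1,7,11\},\qquad S_1=\{4,6,9\},\qquad S_2=\{5,16,17\}.$$
Here $S_0$ is a multiplicative subgroup, and $4S_i=S_{i+1}$ for $i\in\mathbb Z_3$. The Perkel graph $H$ has vertex set $\mathbb Z_3\times\mathbb Z_{19}$, and it joins $(i,x)$ to $(i+1,x+s)$ for each $s\in S_i$. It is tripartite and 6-regular.

A triangle would give $s_0+s_1+s_2=0$ with $s_i\in S_i$. Dividing by $s_0$, we would get $-1\in S_1+S_2$. But $S_1+S_2=\{1,2,3,4,6,7,9,11,14\}$. So $H$ is triangle-free.

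The Fourier transform on $\mathbb Z_{19}$ splits the adjacency matrix $A$ into Hermitian $3\times3$ blocks, indexed by $t\in\mathbb Z_{19}$. Each block has zero diagonal and $(i,i+1)$ entry $z_i=\sum_{s\in S_i}\omega^{ts}$, where $\omega$ is a primitive 19th root of unity. Its characteristic polynomial is
$$x^3-\big(|z_0|^2+|z_1|^2+|z_2|^2\big)x-2\operatorname{Re}(z_0z_1z_2).$$
For $t=0$ this is $(x-6)(x+3)^2$. For $t\ne0$, consider two multisets:

- the 18 differences $s-s'$ of distinct elements of the same $S_i$;
- the 54 elements $\pm(s_0+s_1+s_2)$ with $s_i\in S_i$.

Both avoid $0$. Both are invariant under multiplication by $4$ and by $-1$, which generate $\mathbb Z_{19}^\times$. So the first covers each nonzero residue once, and the second covers each three times. Thus $\sum|z_i|^2=9-1=8$ and $2\operatorname{Re}(z_0z_1z_2)=-3$, and the polynomial is
$$x^3-8x+3=(x+3)(x^2-3x+1).$$

Hence $A+3I$ is positive semidefinite. The matrix $B=(A+3I)/171$ has trace $1$ and entry sum $9\cdot57/171=3$. So $\vartheta(\overline H)\ge3$. ∎

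## 4. Proof of Theorem B

### 4.1 Pseudorandom graphs carry stresses

Fix an odd $r\ge3$, and put $\tau=1/(1000r^2)$ and $\zeta=\tau^2$.

**Lemma 2.** *Let $H$ be $(r,\zeta)$-pseudorandom with parts $U_1,\dots,U_r$. If $|q(v)-i|\le0.01$ for all $1\le i\le r$ and $v\in U_i$, then $(H,q)$ has a stress.*

*Proof.* Let the parts have size $m$, and put $\Delta=\kappa m$. Thus $\|A_i-\kappa J\|\le\zeta\Delta$.

**Step 1: a nearly regular subgraph.** Let $Z_0$ be the set of vertices whose number of neighbours in one of the two neighbouring parts differs from $\Delta$ by more than $\tau\Delta$. The vector $(A_i-\kappa J)\mathbf 1$ has squared length at most $\zeta^2\Delta^2m$, and the same holds for the transposed matrix. Hence
$$|Z_0|\le2r\zeta^2m/\tau^2=2r\tau^2m.$$

Start with $Z=Z_0$, and repeatedly add to $Z$ a vertex that has more than $\tau\Delta$ neighbours in $Z$. We claim that the process stops with $|Z|\le2|Z_0|$.

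This is clear if $Z_0$ is empty. Otherwise, suppose that $Z$ reaches size $z=2|Z_0|$. At that moment $2e(Z)>\tau\Delta z$. On the other hand, with $z_i=|Z\cap U_i|$,
$$2e(Z)\le2\sum_i\big(\kappa z_iz_{i+1}+\zeta\Delta\sqrt{z_iz_{i+1}}\big)\le\kappa z^2+2\zeta\Delta z\le(4r+2)\tau^2\Delta z<\tau\Delta z.$$
This contradiction proves the claim.

For the final set $Z$, put $W_i=U_i\setminus Z$ and $W=\bigcup_iW_i$. Then $m/2\le|W_i|\le m$. Every vertex of $W_i$ has between $(1-2\tau)\Delta$ and $(1+\tau)\Delta$ neighbours in each of $W_{i-1}$ and $W_{i+1}$. A stress on $H[W]$ extends to $H$ by zeros, so we work in $H[W]$ from now on.

**Step 2: energy estimates.** For $x\in\mathbb R^W$, let $\|x\|_i^2=\sum_{v\in W_i}x_v^2$. Let $E_i(x)$ be the sum of $(x_u-x_v)^2$ over the edges $uv$ between $W_i$ and $W_{i+1}$.

Suppose that $x$ sums to zero on $W_i$ or on $W_{i+1}$. Then the sum of $x_ux_v$ over these edges has absolute value at most $\zeta\Delta\|x\|_i\|x\|_{i+1}$. With the degree bounds, this gives
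$$0.99\,\Delta\big(\|x\|_i^2+\|x\|_{i+1}^2\big)\le E_i(x)\le1.01\,\Delta\big(\|x\|_i^2+\|x\|_{i+1}^2\big).\tag{3}$$

Now let $x$ be arbitrary, with mean $\mu_i$ on $W_i$. Applying (3) to $x-\mu_i\mathbf 1$ gives
$$E_i(x)\ge\frac\Delta2\Big(\|x-\mu_i\mathbf 1\|_i^2+\frac m2(\mu_{i+1}-\mu_i)^2\Big).$$
By Cauchy–Schwarz, $(\mu_i-\mu_1)^2\le r\sum_j(\mu_{j+1}-\mu_j)^2$. Therefore
$$\sum_{v\in W}(x_v-\mu_1)^2\le\sum_i\|x-\mu_i\mathbf 1\|_i^2+r^2m\sum_j(\mu_{j+1}-\mu_j)^2\le\frac{4r^2}\Delta\sum_iE_i(x).$$
If $x$ is the indicator vector of $X\subseteq W$, the left side is at least $|X|\,|W\setminus X|/|W|$. Hence
$$e(X,W\setminus X)\ge\frac{\Delta}{8r^2}\min\{|X|,|W\setminus X|\}.\tag{4}$$

**Step 3: a nearly uniform circulation.** Orient all edges cyclically, from $W_i$ to $W_{i+1}$. Let $\beta(v)$ be the outdegree of $v$ minus its indegree. Then $|\beta(v)|\le3\tau\Delta$ and $\sum_v\beta(v)=0$. By (4), every $X\subseteq W$ satisfies
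$$\Big|\sum_{v\in X}\beta(v)\Big|\le3\tau\Delta\min\{|X|,|W\setminus X|\}\le0.024\,e(X,W\setminus X).$$
By the max-flow min-cut theorem, there is a flow with values in $[-0.024,0.024]$ on the oriented edges and with net outflow $-\beta(v)$ at each $v$. Adding $1$ on every edge gives a function $f$ with values in $[0.976,1.024]$ whose inflow equals its outflow at every vertex.

**Step 4: the stress.** For an oriented edge $u\to v$, put
$$\omega_{uv}=\frac{f(uv)}{q(v)-q(u)}.$$
Let $\Omega$ be the symmetric matrix with $x^{\mathsf T}\Omega x=\sum_{u\to v}\omega_{uv}(x_u-x_v)^2$. It is nonzero, has the required zeros, and satisfies $\Omega\mathbf 1=0$. The entry $(\Omega q)_v$ is the inflow of $f$ at $v$ minus the outflow, so $\Omega q=0$.

It remains to show that $x^{\mathsf T}\Omega x\ge0$ for all $x$. The means of $q$ on $W_1$ and $W_r$ differ. After subtracting from $x$ a linear combination of $\mathbf 1$ and $q$, we may therefore assume that $x$ sums to zero on both $W_1$ and $W_r$.

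On edges from $W_i$ to $W_{i+1}$ with $i<r$, we have $\omega\ge0.976/1.02>0.9$. On edges from $W_r$ to $W_1$, we have $\omega\ge-1.024/1.98>-0.6$. By (3),
$$x^{\mathsf T}\Omega x\ge0.9\big(E_1(x)+E_{r-1}(x)\big)-0.6E_r(x)\ge(0.891-0.606)\,\Delta\big(\|x\|_1^2+\|x\|_r^2\big)\ge0.\qquad∎$$

### 4.2 The dichotomy

Put $\theta=1/(2r^2)$, $\alpha=r^{-r}/2$ and $\eta=\alpha\zeta$. Note that $\eta<\theta$. Let $H$ be $(r,\eta)$-pseudorandom, with parts $V_i$ of size $N$.

**The abundant case.** Suppose that $F$ contains an odd cycle $C_{r'}$ with $r'<r$. A graph that is $\varepsilon$-far from $F$-free is then $\varepsilon$-far from $C_{r'}$-free. So $C_r$ is $F$-abundant, by [GSW, Theorem 1.3] or Theorem C. Every graph homomorphic to an $F$-abundant graph is $F$-abundant [GHIM, Lemma 2.3], and $H$ is homomorphic to $C_r$. So $H$ is $F$-abundant.

**The scarce case.** Suppose that $F$ has no odd cycle shorter than $r$, and let $\sigma:H\to F$ be a homomorphism. We verify the hypothesis of Lemma 1.

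If $X\subseteq V_i$ and $Y\subseteq V_{i+1}$ both have size at least $\theta N$, then
$$e(X,Y)\ge\kappa|X||Y|-\eta\kappa N\sqrt{|X||Y|}>0.$$
So a subset of $V_i$ of size at least $\theta N$ has more than $(1-\theta)N$ neighbours in each of $V_{i-1}$ and $V_{i+1}$. Iterating, any two sets of size at least $\theta N$ in different parts are joined by a path along each of the two arcs of $C_r$ between those parts. One of the two arcs has odd length at most $r-2$.

Let $\nu_i(a)$ be the fraction of $V_i$ that $\sigma$ maps to $a$. Since $F$ has no closed walk of odd length at most $r-2$, we get $\min\{\nu_i(a),\nu_j(a)\}<\theta$ whenever $i\ne j$.

Choose $v_i\in V_i$ uniformly and independently. For $i\ne j$,
$$\Pr[\sigma(v_i)=\sigma(v_j)]=\sum_a\nu_i(a)\nu_j(a)\le\theta\sum_a\big(\nu_i(a)+\nu_j(a)\big)=2\theta.$$
Thus the $\sigma(v_i)$ are all distinct with probability at least $1/2$. For an independent uniformly random map $\varphi:V(F)\to\{1,\dots,r\}$, it follows that
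$$\Pr[\varphi(\sigma(v_i))=i\text{ for all }i]\ge\alpha.$$
Fix a map $\varphi$ for which this inequality holds over the choice of the $v_i$ alone. Then each $V_i$ contains a set $U_i$ of size $\lceil\alpha N\rceil$ on which $\varphi\circ\sigma=i$.

Passing to a submatrix does not increase the operator norm, so the sets $U_i$ induce an $(r,\zeta)$-pseudorandom graph. Choose an injection $p:V(F)\to\mathbb Q$ with $|p(a)-\varphi(a)|\le0.01$ for all $a$. Lemma 2 gives a stress for $p\circ\sigma$ on this induced subgraph, and we extend it to $H$ by zeros. By Lemma 1, $H$ is $F$-scarce.

### 4.3 Large girth

Let $A$ be an $m\times m$ matrix with independent Bernoulli($\kappa$) entries. The matrix Bernstein inequality [T, Theorem 1.6] gives
$$\Pr\big[\|A-\kappa J\|\ge t\big]\le2m\exp\Big(-\frac{t^2}{2\kappa m+2t/3}\Big).\tag{5}$$

Fix $g$ and let $N\to\infty$. Take $r$ parts of size $2N$. Join each pair of vertices in cyclically consecutive parts independently with probability $\kappa=N^{-1+1/(2g)}$.

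By (5), with high probability $\|A_i-\kappa J\|\le\eta\kappa N$ for all $i$. The expected number of cycles of length at most $g$ is at most $\sum_{j\le g}(2r\kappa N)^j=O(\sqrt N)$. So with high probability there are fewer than $N$ such cycles.

Delete one vertex from each of them, and keep exactly $N$ of the remaining vertices in each part. The resulting graph is $(r,\eta)$-pseudorandom and has girth greater than $g$. This completes the proof of Theorem B. ∎

*Proof of the Corollary.* For part 1, take $r=3$. For part 2, let $r$ be the length of a shortest odd cycle of $F$. For part 3, take the disjoint union of the graph from part 1 with a $t$-chromatic graph of girth greater than $g$, which exists by Erdős's theorem [E]. A graph with an $F$-scarce subgraph is itself $F$-scarce. ∎

*Remark.* The conditional example of [GSW] is a random tripartite graph with parts of size $N$ and density $N^{-3/4}$, with one edge deleted from each triangle. With high probability each vertex loses at most four edges [GSW, Lemma 4.4]. This changes each $A_i$ by a matrix of norm at most $4$. By (5) and Theorem B, that same graph is, with high probability, $F$-scarce for every $F$.

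## 5. Proof of Theorem C

Put $r=2k+1$, $m=\ell-k$ and $L=2\ell+1=2m+r$. Write $\mathbb H$ for Shannon entropy and $I$ for mutual information.

Choose a uniformly random cycle of the decomposition of $G$, with a uniformly random starting vertex and direction. Call it $X=(X_0,\dots,X_{r-1})$, and put $X_r=X_0$. Each pair $(X_i,X_{i+1})$ is a uniformly random ordered edge of $G$. Define
$$h=\mathbb H(X_0),\qquad s=\mathbb H(X_1\mid X_0),\qquad\iota=h-s=I(X_0;X_1).$$
Since $h+s=\log(pn^2)$ and $h\le\log n$, we have
$$s\ge\log(pn),\qquad0\le\iota\le\log(1/p).\tag{6}$$

### 5.1 Walks and their parameters

For $j\ge1$, a **$j$-walk** is a random sequence $Y=(Y_0,\dots,Y_j)$ in which every pair $(Y_i,Y_{i+1})$ is a uniformly random ordered edge. It need not be a Markov chain. Define
$$c(Y)=h+js-\mathbb H(Y),\qquad b(Y)=I(Y_0;Y_j).$$
Both quantities are nonnegative, the first by the chain rule.

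Couple $Y$ with $X$ so that $X_0=Y_j$, and so that $X$ and $Y$ are conditionally independent given this vertex. Define
$$a_i(Y)=I(Y_0;X_0)-I(Y_0;X_i)=I(Y_0;X_0\mid X_i).$$
The two expressions agree because $I(Y_0;X_0,X_i)=I(Y_0;X_0)$. In particular $0\le a_i\le b$ and $a_0=0$. Reversing the direction of $X$ shows that $a_i=a_{r-i}$. Finally, put $S_i=a_1+\dots+a_i$, with $S_0=0$.

**Lemma 3.** *Let $Y$ be a $j$-walk with parameters $c,b,a_i,S_i$.*

*(i) For $1\le i\le k$ there is a $(j+i)$-walk $Y'$ with $c(Y')\le c+S_{i-1}$ and $b(Y')=b-a_i$.*

*(ii) We have $\log\hom(C_{2j+r},G)\ge(2j+r)s-(2c+2S_k-b)$.*

*Proof.* Write $U=Y_0$. By data processing, $I(U;X_i,X_{i+1})\le I(U;X_0)$. Hence
$$\mathbb H(X_{i+1}\mid X_i,U)=s-\big(I(U;X_i,X_{i+1})-I(U;X_i)\big)\ge s-a_i.\tag{7}$$

Set $Z_0=Y_j$. For $i=0,\dots,r-1$, given $Y,Z_1,\dots,Z_i$, sample $Z_{i+1}$ from the conditional law of $X_{i+1}$ given $(U,X_i)$, evaluated at $(U,Z_i)$. By induction, $(U,Z_i,Z_{i+1})$ has the same law as $(U,X_i,X_{i+1})$. By (7), sampling $Z_{i+1}$ adds at least $s-a_i$ to the entropy.

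Therefore $Y^{(i)}=(Y_0,\dots,Y_j,Z_1,\dots,Z_i)$ is a $(j+i)$-walk with
$$c(Y^{(i)})\le c+a_0+\dots+a_{i-1},\qquad b(Y^{(i)})=I(U;X_i)=b-a_i.$$
This proves (i).

For $i=r$, the symmetry $a_i=a_{r-i}$ gives
$$\mathbb H(Y^{(r)})\ge h+(j+r)s-c-2S_k.$$
Moreover, $(U,Z_r)$ has the same law as $(Y_0,Y_j)$, because $X_r=X_0=Y_j$. Given $Y^{(r)}$, sample a second walk of length $j$ from $U$ to $Z_r$, using the conditional law of $Y$ given its endpoints. This adds entropy
$$\mathbb H(Y)-\mathbb H(Y_0,Y_j)=(h+js-c)-(2h-b).$$
Together the two walks form a random homomorphism $C_{2j+r}\to G$ of entropy at least $(2j+r)s-2c-2S_k+b$. Entropy is at most the logarithm of the size of the support, which proves (ii). ∎

**Lemma 4.** *If $Y$ is a $j$-walk and $j\le m$, then there is an $m$-walk $Y'$ with $c(Y')=c(Y)$ and $a_i(Y')\le a_i(Y)$ for all $i$.*

*Proof.* Prepend to $Y$ a uniformly random neighbour $Y_{-1}$ of $Y_0$, conditionally independent of $(Y,X)$ given $Y_0$. This gives a $(j+1)$-walk and adds exactly $s$ to the entropy, so $c$ is unchanged. Also
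$$I(Y_{-1};X_0\mid X_i)\le I(Y_{-1},Y_0;X_0\mid X_i)=I(Y_0;X_0\mid X_i),$$
so no $a_i$ increases. Perform this step $m-j$ times. ∎

### 5.2 Choosing the walk

It suffices to find an $m$-walk with
$$2c+2S_k-b\le\xi(k,\ell)\,\iota.\tag{8}$$
Indeed, Lemma 3(ii) and (6) then give
$$\log\hom(C_L,G)\ge L\log(pn)+\xi(k,\ell)\log p,$$
which is the first assertion of Theorem C.

Let $R^{(j)}$ be the stationary simple random walk on $G$ with $j$ steps. It is a $j$-walk with $c=0$. Put $b_j=b(R^{(j)})$. Then $b_1=\iota$, and $b_j\le\iota$ by data processing.

**The bound $2k-1$.** Since $a_i\le b$, the walk $R^{(m)}$ satisfies $2c+2S_k-b\le(2k-1)b_m\le(2k-1)\iota$.

**The bound $1/(\ell-1)$ for $k=1$.** Here $m=\ell-1$. Appending $X_1$ to $R^{(j)}$ gives a simple random walk with $j+1$ steps. Thus $a_1(R^{(j)})=b_j-b_{j+1}$.

These numbers sum to at most $\iota$ over $1\le j\le m$, so one of them is at most $\iota/m$. Lemma 4 now gives an $m$-walk with $c=0$ and $a_1\le\iota/m$. Since $a_1\le b$, this walk satisfies $2c+2S_1-b\le a_1\le\iota/m$.

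**The remaining bound.** Let $\lambda=1/((\ell/k)^{1/k}-1)$, so that $(1+1/\lambda)^k=1+m/k$. Define the potential
$$\Phi_j=\min\{c(Y)+\lambda b(Y):Y\text{ is a }j\text{-walk}\}.$$
The minimum exists by compactness. We have $\Phi_1=\lambda\iota$ and $\Phi_j\ge0$. Lemma 3(i) with $i=1$ shows that $\Phi_{j+1}\le\Phi_j$.

It follows that $\sum_{j=1}^m(\Phi_j-\Phi_{j+k})\le k\lambda\iota$. So some $j\le m$ satisfies
$$\Phi_j-\Phi_{j+k}\le k\lambda\iota/m.$$
Let $Y$ attain $\Phi_j$. Then $c(Y)\le\Phi_j\le\lambda\iota$. For $1\le i\le k$, Lemma 3(i) gives
$$\Phi_{j+k}\le\Phi_{j+i}\le\Phi_j+S_{i-1}-\lambda a_i.$$
Hence $a_i\le S_{i-1}/\lambda+k\iota/m$, that is,
$$S_i\le(1+1/\lambda)S_{i-1}+k\iota/m.$$
Starting from $S_0=0$, this recurrence gives
$$S_k\le\frac{k\iota}m\,\lambda\big((1+1/\lambda)^k-1\big)=\lambda\iota.$$
By Lemma 4 there is an $m$-walk with $c\le\lambda\iota$ and $S_k\le\lambda\iota$. It satisfies $2c+2S_k-b\le4\lambda\iota$. This establishes (8) in all cases.

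### 5.3 From homomorphisms to copies

Let $G$ be $\varepsilon$-far from $C_r$-free, with $n\ge\varepsilon^{-\gamma}$. The union of a maximal family of edge-disjoint $r$-cycles has at least $\varepsilon n^2$ edges, because deleting it destroys all $r$-cycles. The first assertion of the theorem, applied to this union, gives $\hom(C_L,G)\ge2^L\varepsilon^\gamma n^L$.

At most $\binom L2n^{L-1}\le\binom L2\varepsilon^\gamma n^L$ of these maps are non-injective. Each copy of $C_L$ accounts for $2L$ injective maps. Since $2^L-\binom L2\ge2L$ for $L\ge5$, there are at least $\varepsilon^\gamma n^L$ copies. ∎

## 6. Sharpness of Theorem C

Call an exponent $\gamma$ *admissible* for $(k,\ell)$ if there is $c>0$ such that, for all $\varepsilon>0$, every sufficiently large $n$-vertex graph that is $\varepsilon$-far from $C_{2k+1}$-free has at least $c\varepsilon^\gamma n^{2\ell+1}$ copies of $C_{2\ell+1}$. Let $\gamma^*(k,\ell)$ be the infimum of the admissible exponents. Theorem C shows that $\gamma^*(k,\ell)\le2\ell+1+\xi(k,\ell)$.

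**Proposition 5.**

*(a) For all $1\le k<\ell$, we have $\gamma^*(k,\ell)>2\ell+1$.*

*(b) Let $\ell\ge2$. Suppose that there are $n$-vertex 3-uniform hypergraphs with $n^{1+1/\ell-o(1)}$ edges and no Berge cycle of length at most $2\ell+1$. Then $\gamma^*(1,\ell)=2\ell+1+1/(\ell-1)$.*

The hypothesis of (b) is an open case of the hypergraph girth conjecture stated in [SV].

*Proof.* Again put $r=2k+1$ and $L=2\ell+1$. Write $t(\Gamma)=\hom(C_L,\Gamma)/v(\Gamma)^L$. Suppose that $\Gamma$ has $\varepsilon v(\Gamma)^2$ edge-disjoint $r$-cycles. As in Lemma 1, its balanced blow-ups are $\varepsilon$-far from $C_r$-free, and they have the same value of $t$. So every admissible $\gamma$ satisfies
$$t(\Gamma)\ge c\,\varepsilon^\gamma.\tag{9}$$

(a) Let $\Gamma$ be the Cayley graph of $\mathbb Z_r^D$ with generators $\{\pm1\}^D$. Its edges decompose into the $r$-cycles $x,x+s,x+2s,\dots$, so we may take $\varepsilon=(2/r)^D/(2r)$. It is the $D$-th tensor power of $C_r$, so $t(\Gamma)=(2/r)^{LD}w^D$, where
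$$w=\sum_{j=0}^{r-1}\cos^L\frac{2\pi j}r=1+2\sum_{i=1}^k(-1)^i\cos^L\frac{\pi i}r.$$
The terms of the last sum alternate in sign and strictly decrease in absolute value, and the first is negative. Hence $w<1$. Also $w>0$, since $C_L$ is homomorphic to $C_r$. Letting $D\to\infty$ in (9) gives
$$\gamma\ge L+\frac{\log w}{\log(2/r)}>L.$$

(b) We may assume that the hypergraph has $e\le n^{1+1/\ell}$ edges. Split each vertex into vertices of degree at most $\Delta=\lceil3e/n\rceil$, distributing its triples among them. This can be done with at most $2n$ vertices in total, and it does not decrease the girth. Add isolated vertices to reach exactly $2n$. Let $\Gamma$ be obtained by replacing each triple with a triangle. These triangles are edge-disjoint, so $\varepsilon=n^{-(\ell-1)/\ell-o(1)}$.

Consider a closed walk of length $2\ell+1$ in $\Gamma$. If exactly one of its steps lay in some triple, the other steps would connect the ends of that step through other triples. This would give a Berge cycle of length at most $2\ell+1$.

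So every triple used by the walk is used at least twice, and the walk lies in a connected set of at most $\ell$ triples. There are $O(n\Delta^\ell)=O(n^2)$ such walks, so $t(\Gamma)=O(n^{1-2\ell})$. By (9),
$$\gamma\ge\frac{\ell(2\ell-1)}{\ell-1}=2\ell+1+\frac1{\ell-1}.$$
Theorem C gives the matching upper bound. ∎
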